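# Homogenization of mean curvature flow with a wiggly bulk energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We homogenize the forced mean curvature flow $V=g(x/\varepsilon)-H$ in every dimension, for every periodic Lipschitz forcing $g$ and general initial data. Cesaroni, Novaga and Valdinoci predicted a limit law $V=c(\nu)-H$ with $c$ discontinuous at rational normals. This law has more than one viscosity solution. We prove that the whole family converges nevertheless, and that for nonnegative mean forcing it selects the smallest supersolution. The result also covers every vanishing surface tension much larger than $\varepsilon$. As a consequence we obtain full convergence, in all dimensions, for the semilinear heat equation of Cesaroni, Dirr and Novaga.

## 1. The problem and the results

Let $d\ge2$, and let $g:\mathbb R^d\to\mathbb R$ be Lipschitz and $\mathbb Z^d$-periodic, with mean $\bar g$. The gradient flow of the energy $\delta_\varepsilon\operatorname{Per}(E)-\int_E g(x/\varepsilon)\,dx$ is
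$$V=g(x/\varepsilon)-\delta_\varepsilon H ,$$
where $V$ is the outer normal velocity and $H$ is the mean curvature. We assume throughout that
$$\delta_\varepsilon>0,\qquad \delta_\varepsilon\to\delta\in[0,\infty),\qquad \omega:=\varepsilon/\delta_\varepsilon\to0 . \tag{1}$$
The main case is $\delta_\varepsilon=1$. The choices $\delta_\varepsilon=\varepsilon^\alpha$ with $0<\alpha<1$ are included.

### Previous results

* For $\delta_\varepsilon=1$ and $d=2$, Cesaroni, Novaga and Valdinoci [CNV] treated plane-like data, using the pulsating waves of [DKY]. They also treated graphs when $g$ does not depend on the vertical variable. For general data they derived formally a law $V=c(\nu)-H$ with discontinuous $c$, and left convergence open.
* Braides, Malusa and Novaga [BMN] studied a planar crystalline analogue in layered media. They note that for the usual curvature "a general convergence result is still not available".
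* Cesaroni, Dirr and Novaga [CDN] studied $w_t=\varepsilon^\alpha\Delta w+g(w/\varepsilon)$ with $g>0$. For $0\le\alpha<1$ they proved convergence along subsequences. They identified the limit for special data, and for all Lipschitz data in one space dimension when $0<\alpha<1$. General data in higher dimensions and sign-changing $g$ were left open.
* Morfe [M1, M2] homogenized curvature flows with oscillating mobility or diffusion coefficients. His effective operators can be discontinuous at rational normals, but they satisfy a comparison principle. Here comparison fails.
* The critical scaling $\delta_\varepsilon=\varepsilon$ is a different problem [LS, CM, GK]. There homogenization can fail for $d\ge3$, even for positive $g$ [CM]. So $\omega\to0$ in (1) cannot be weakened to boundedness of $\omega$.

### New results

We allow anisotropy. Let $b:S^{d-1}\to(0,\infty)$ be continuous. Let $A(\nu)$ be a continuous family of symmetric nonnegative matrices with kernel exactly $\mathbb R\nu$. Mean curvature flow is the *isotropic case* $b=1$, $A=I-\nu\otimes\nu$. The level set equation is
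$$u_t=\delta_\varepsilon\operatorname{tr}(A(\nu)D^2u)+b(\nu)g(x/\varepsilon)|Du|,\qquad \nu=-Du/|Du|. \tag{2}$$

Write $\langle\cdot\rangle$ for the mean of a periodic function of one variable. For periodic Lipschitz $\gamma:\mathbb R\to\mathbb R$ put
$$K(\gamma)=\begin{cases}\langle1/\gamma\rangle^{-1}&\text{if $\gamma$ has no zero},\\ 0&\text{otherwise.}\end{cases}$$
For a unit vector $n$, let $g_n(z)$ be the average of $g$ over the hyperplane $\{y\cdot n=z\}$, and set
$$c(n)=K(g_n).$$
If $n$ is not parallel to an integer vector, then $g_n\equiv\bar g$ and $c(n)=\bar g$. The effective equation is
$$u_t=\delta\operatorname{tr}(A(\nu)D^2u)+b(\nu)c(\nu)|Du| . \tag{3}$$
Viscosity sub- and supersolutions are upper and lower semicontinuous, respectively. As usual, they are defined through the semicontinuous envelopes of the right-hand side [CGG, CIL].

**Theorem 1.** *Let $u_0$ be uniformly continuous. Let $u^\varepsilon$ be continuous viscosity solutions of (2) on $\mathbb R^d\times[0,\infty)$ with initial value $u_0$. Then $u^\varepsilon$ converges locally uniformly to a viscosity solution $u$ of (3) with initial value $u_0$.*

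*If $\bar g\ge0$, then $u$ is the smallest supersolution: $u\le v$ for every supersolution $v$ of (3) on any strip $\mathbb R^d\times[0,T)$ with $v(\cdot,0)\ge u_0$. If $\bar g\le0$, then $u$ is the largest subsolution.*

No sign, smallness or layering condition is imposed on $g$. Fronts may be unbounded and may develop singularities.

For the second theorem write $\nu_p=(-p,1)/\sqrt{1+|p|^2}$.

**Theorem 2.** *Let $w_0$ be Lipschitz on $\mathbb R^{d-1}$. Let $w^\varepsilon$ be the solution of at most linear growth of*
$$w_t=\delta_\varepsilon\Delta w+g(x/\varepsilon,w/\varepsilon),\qquad w(\cdot,0)=w_0 .$$
*Then $w^\varepsilon$ converges locally uniformly to a viscosity solution $w$ of $w_t=\delta\Delta w+c(\nu_{Dw})$ that is uniformly Lipschitz in $x$. If $\bar g\ge0$, it is the smallest supersolution with this Lipschitz property and initial value at least $w_0$.*

*If, moreover, $g$ depends only on its last variable and $\delta=0$, then*
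$$w(x,t)=\sup_\Gamma\ \min\Big\{\min_\Gamma w_0+\bar g\,t,\ \ \max_\Gamma w_0+K(g)\,t\Big\}, \tag{4}$$
*where $\Gamma$ runs over the continuous paths $[0,1]\to\mathbb R^{d-1}$ starting at $x$.*

**Corollary 3.** *In the isotropic case:*

*(a) The limit obeys the averaged law $V=\bar g-\delta H$ for all data if and only if $\bar g=0$ or $g$ is constant. In all other cases uniqueness fails for (3).*

*(b) Let $\delta=0$, $\bar g\ge0$ and $u_0=-\operatorname{dist}(\cdot,\Omega)$, where $\Omega$ is compact and convex with support function $h$. Then*
$$\{u(\cdot,t)\ge0\}=\{x:\ x\cdot\nu\le h(\nu)+c(\nu)t\ \text{ for all }\nu\in S^{d-1}\}.$$

### Method

Our cell problem resembles the treatment of wiggly energies by Dondl, Frenzel and Mielke [DFM]. They regard the driving force as a free variable in the cell problem, and they read off the kinetic relation from the balance of dissipation and work. For $\dot z=\gamma(z)$, a motion with mean speed $s$ and occupation density $\rho$ satisfies
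$$\tfrac12\langle s^2/\rho+\rho\gamma^2\rangle\ge s\langle\gamma\rangle .$$
Equality means $\rho\gamma=s$, which gives the law $s=K(\gamma)$ of [ACJ].

A front tilted slightly away from a rational plane also feels a line tension, which does no work over a period. Section 2 uses a similar balance to produce an occupation density for every tilt. Section 4 turns these densities into barriers. We then pass to the limit by the maximum principle rather than by $\Gamma$-convergence.

The main new step is the selection argument of Section 5. A flat piece of an $\varepsilon$-front can outrun the speed $c(n)$ only if it is connected to a higher part of the front. We show that such a connection forces every supersolution enclosing the front to move at the full speed $\bar g$.

## 2. The cell problems

The map $g\mapsto g_n$ is a contraction in the supremum norm, and it keeps exactly the Fourier modes parallel to $n$. Approximating $g$ uniformly by trigonometric polynomials gives two facts.

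First, for each $\eta>0$ only finitely many $n$ have $\|g_n-\bar g\|_\infty>\eta$. Since $\min\gamma\le K(\gamma)\le\max\gamma$,
$$\|g_\nu-\bar g\|_\infty\to0\quad\text{and}\quad c(\nu)\to\bar g\qquad\text{as }\nu\to n,\ \nu\ne n. \tag{5}$$
Thus the upper and lower envelopes of $c$ are $\max\{c,\bar g\}$ and $\min\{c,\bar g\}$. By Jensen's inequality, $c$ lies between $0$ and $\bar g$.

Second, $k\cdot A(n)k>0$ unless $k\in\mathbb Rn$. So for every $n$ and $\eta>0$ there is a trigonometric polynomial $\chi$ with
$$\big|b(n)\big(g(y)-g_n(y\cdot n)\big)-\operatorname{tr}(A(n)D^2\chi(y))\big|\le\eta\quad\text{for all }y. \tag{6}$$

The remaining modes are handled by the next lemma. For $\gamma>0$ the corresponding bounds on wave speeds are in [CDN].

**Lemma 4.** *Let $\gamma$ be periodic and Lipschitz. Suppose that $q=0$ and $s>K(\gamma)$, or that $q>0$ and $s>\max\{\langle\gamma\rangle,K(\gamma)\}$. Then there is a smooth periodic $\rho>0$ with $\langle\rho\rangle=1$ and*
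$$\max\big(\rho\gamma+q(1/\rho)'\big)<s .$$

*Proof.* All periodic functions in this proof have the period of $\gamma$.

Let $q=0$. If $\gamma$ has no zero, take $\rho=K(\gamma)/\gamma$. Otherwise $s>0$, and we take $\rho=k/(|\gamma|+\eta)$ with $k=\langle(|\gamma|+\eta)^{-1}\rangle^{-1}$. Then $\rho\gamma\le k$, and $k\to0$ as $\eta\to0$ because $\gamma$ is Lipschitz and has a zero. In both cases, mollify $\rho$.

Let $q>0$. We prescribe the speed $s$ and look for an additional constant force $F$ such that
$$sZ'=qZ''+\gamma(Z)+F,\qquad Z(\theta)=\theta+\zeta(\theta),\quad\zeta\text{ periodic}. \tag{7}$$
The operator $s\partial-q\partial^2$ has a compact inverse on continuous periodic functions of mean zero. Since $\gamma$ is bounded, Schauder's theorem gives a solution of
$$s\zeta'-q\zeta''=\gamma(\theta+\zeta)-\langle\gamma(\theta+\zeta)\rangle .$$
This solves (7) with $F=s-\langle\gamma(Z)\rangle$.

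We claim that $Z'>0$. The continuous function $\tau\mapsto\min_\theta[Z(\theta+\tau)-Z(\theta)]$ is positive for large $\tau$. If it vanished at some $\tau>0$, two solutions of (7) would be tangent and hence equal, and $Z$ would be periodic. So $Z'\ge0$. At a zero of $Z'$ we would also have $Z''=0$, and uniqueness for (7) would make $Z$ constant. This proves the claim.

Multiplying (7) by $Z'$ and averaging gives the balance of dissipation and work:
$$s\langle Z'^2\rangle=\langle\gamma\rangle+F .$$
If $s\ge0$, then $\langle Z'^2\rangle\ge1$ yields $F\ge s-\langle\gamma\rangle>0$.

If $s<0$, then $K(\gamma)<0$, so $\gamma<0$. Suppose $F\le0$ and put $f=-\gamma-F\ge-\gamma>0$. Divide (7) by $Z'$, average, and use the Cauchy–Schwarz inequality:
$$-s=\langle f(Z)/Z'\rangle\ge\langle Z'/f(Z)\rangle^{-1}=K(f)\ge-K(\gamma).$$
This contradicts $s>K(\gamma)$.

So $F>0$ in both cases. For the occupation density $\rho=(Z^{-1})'\in C^1$, equation (7) reads $\rho\gamma+q(1/\rho)'=s-F\rho<s$. Mollify $\rho$. ∎

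## 3. Moving sets

We use a set formulation of viscosity solutions in the spirit of [BSS]. Let $f(x,\nu)$ be bounded and upper semicontinuous.

A relatively closed set $\Sigma\subset\mathbb R^d\times[0,T)$ is a *subflow for $(\delta,f)$* if the following holds. Whenever $\phi\in C^2$ and $\phi|_\Sigma$ has a local maximum at a point with $t>0$, there is a unit vector $\nu$ such that, at that point, $D\phi=|D\phi|\nu$ and
$$\mathcal L\phi:=\phi_t-\delta\operatorname{tr}(A(\nu)D^2\phi)+f(x,\nu)|D\phi|\ge0. \tag{8}$$

For any closed $\Sigma$, a local maximum with $t>0$ and $D\phi\ne0$ is called a *contact*. Its *data* are the normal, the speed and the curvature
$$\nu=\frac{D\phi}{|D\phi|},\qquad V=-\frac{\phi_t}{|D\phi|},\qquad H=\frac{\operatorname{tr}(A(\nu)D^2\phi)}{|D\phi|}.$$
At a contact, (8) says that $V+\delta H\le f$. A contact is *flat* if $\phi=x\cdot n-\Lambda(t)$.

Once $n$ is fixed, we write $x=x'+zn$ with $x'\in n^\perp$. The *upper limit* $\limsup\Sigma_j$ is the set of subsequential limits of points of $\Sigma_j$. We use three standard facts.

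**(L) Level sets.** An upper semicontinuous $u$ is a subsolution of $u_t=\delta\operatorname{tr}(AD^2u)+f|Du|$ if and only if all the sets $\{u\ge\lambda\}$ are subflows.

For "if", test the level set through the given point. For "only if", the functions $-k^{-1}e^{k(\lambda-u)}$ are subsolutions because the equation is geometric. Their upper relaxed limit is $0$ on $\{u\ge\lambda\}$ and $-\infty$ elsewhere.

Supersolutions are handled by the *reflection* $u\mapsto-u$. It replaces $A(\nu),b(\nu),g,c$ by $A(-\nu),b(-\nu),-g,-c$. Note that $c$ is even.

**(S) Stability.** A strict local maximum on $\limsup\Sigma_j$ is a subsequential limit of local maxima on $\Sigma_j$. This remains true if the test function is perturbed by terms that tend to zero uniformly. Hence, if the $\Sigma_j$ are subflows for $(\delta_j,f)$ and $\delta_j\to\delta$, their upper limit is a subflow for $(\delta,f)$.

**(B) Backward maxima.** Inequality (8) also holds at a *backward maximum*, that is, a local maximum of $\phi$ on $\Sigma\cap\{t\le t_0\}$ at a point $(x_0,t_0)$ with $t_0>0$. To see this, subtract $|x-x_0|^4+(t-t_0)^2+k(t-t_0)_+^3$ from $\phi$ and let $k\to\infty$.

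**Lemma 5.** *Let $\Sigma$ be a subflow for $(\delta,f)$, let $(x_0,t_0)\in\Sigma$, and let $0\le t_1\le t_0$.*

*(a) There is $C_0$, depending only on bounds for $\delta A$ and $f$, such that if $t_0-t_1\le1/C_0$, then some $(x_1,t_1)\in\Sigma$ satisfies $|x_1-x_0|^2\le C_0(t_0-t_1)$.*

*(b) Let $f=f(\nu)$, $s>f(n)$ and $r>0$. There is $\tau_0>0$, independent of $\Sigma$ and $(x_0,t_0)$, such that if $t_0-t_1\le\tau_0$, then some $(x_1,t_1)\in\Sigma$ satisfies*
$$|x_1-x_0|\le r,\qquad (x_1-x_0)\cdot n\ge-s(t_0-t_1).$$

*Proof.* (a) For large $C_0$, the function $\phi=C_0(t_0-t)-|x-x_0|^2$ violates (8) wherever $|x-x_0|\le1$. Its maximum on $\Sigma\cap\{t_1\le t\le t_0\}$ is nonnegative, so it is attained in that region. By (B), it is attained at $t=t_1$.

(b) For small $\beta>0$, the function
$$\phi=(x-x_0)\cdot n+s(t_0-t)-\beta|x-x_0|^2$$
has $\mathcal L\phi<0$ for $|x-x_0|\le r/2$. Maximize it on $\Sigma\cap(\bar B_{r/2}(x_0)\times[t_1,t_0])$. The maximum is nonnegative. If it is attained at $t=t_1$, we are done. Otherwise (B) puts it on $|x-x_0|=r/2$, where $(x-x_0)\cdot n\ge\beta r^2/4-|s|\tau_0$. For small $\tau_0$, part (a) applied to this point gives the claim. ∎

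The next lemma adapts an argument used for vanishing gradients in [CGG]. Related arguments for rational normals appear in [M1, M2].

**Lemma 6.** *Let a closed set $\Sigma$ have a contact with data $(n,V,H)$. Then at least one of the following holds.*

*(a) $(n,V,H)$ is a limit of data of contacts of $\Sigma$ whose normals differ from $n$.*

*(b) $H\le0$, and $\Sigma$ has a flat contact at the same point, with normal $n$ and speed $V$.*

*Proof.* Translate the contact point to the space-time origin. Locally $\Sigma\subset\{z\le h(x',t)\}$ with $h\in C^2$. At the origin, $h=0$, $Dh=0$, $h_t=V$ and $H=-\operatorname{tr}(A(n)D^2h)$.

For small $\eta>0$, the matrix $M=D^2h(0,0)+\eta I$ is invertible on $n^\perp$. Put $\Lambda(t)=Vt+Ct^2$ and
$$\phi_a=z-\tfrac12M(x'-a)\cdot(x'-a)-\Lambda(t),\qquad a\in n^\perp .$$
For large $C$, the origin is the only maximizer of $\phi_0$ on $\Sigma\cap Q$, for some compact neighbourhood $Q$ of the origin. Let $m(a)=\max_{\Sigma\cap Q}\phi_a$. As $a\to0$, the maximizers tend to the origin and their data tend to $(n,V,H-\eta\operatorname{tr}A(n))$. Their normal equals $n$ only if $x'=a$.

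Suppose (a) fails. Then for each small $\eta$ and all sufficiently small $a$, every maximizer has $x'=a$. Using it as a competitor for $\tilde a$ gives $m(\tilde a)\ge m(a)-\|M\||\tilde a-a|^2$. By symmetry, $m$ has zero derivative, so $m=0$ near $0$.

For a point of $\Sigma$ near the origin, choose $a=x'$. This gives $z\le\Lambda(t)$, which is the flat contact. Finally, evaluating $\phi_0\le0$ at a maximizer of $\phi_a$ gives $Ma\cdot a\ge0$. Thus $M\ge0$, and letting $\eta\to0$ gives $H\le0$. ∎

## 4. Barriers and the effective equation

Fix $\varepsilon_j\to0$, and put $\delta_j=\delta_{\varepsilon_j}$ and $\ell_j=\sqrt{\varepsilon_j\delta_j}$. Let $\mathcal L_j$ be the operator (8) for $(\delta_j,\,b(\nu)g^j(x/\varepsilon_j))$, where $g^j$ is an arbitrary translate of $g$.

**Lemma 7.** *Let $p_j,a_j\in n^\perp$ with $p_j\to0$. Suppose that either*

*(i) $s>b(n)\max\{\bar g,c(n)\}$, or*

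*(ii) $s>b(n)c(n)$ and all $p_j=0$.*

*Then there are $\kappa,C>0$ and, along a subsequence, functions $\psi_j\in C^2(\mathbb R^d)$ with $|\psi_j-x\cdot n|\le C\varepsilon_j$, such that*
$$\Phi_j=\psi_j(x)-p_j\cdot x'-st-\kappa\varepsilon_j\sqrt{1+|x'-a_j|^2/\ell_j^2}$$
*satisfies $D\Phi_j\ne0$ and $\mathcal L_j\Phi_j<0$ everywhere.*

*Proof.* After a translation, $g^j=g$. We drop the index $j$ where convenient. Put
$$\gamma=b(n)g_n,\qquad P=p_j/\sqrt\omega,\qquad q_j=P\cdot A(n)P,$$
and pass to a subsequence with $q_j\to q\in[0,\infty]$.

If $q<\infty$, take $\rho$ from Lemma 4. If $q=\infty$, we are in case (i). Then take $\rho=1+\Gamma/q_j$, where $\Gamma'=\gamma-\langle\gamma\rangle$ and $\langle\Gamma\rangle=0$. With this choice $\rho\gamma-q_j\rho'/\rho^2\to\langle\gamma\rangle$ uniformly.

In both cases, for large $j$, the functions $\rho$, $1/\rho$ and $(1+q_j)\rho'$ are uniformly bounded, and
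$$\rho\gamma-q_j\rho'/\rho^2\le s-\eta_0$$
for a fixed $\eta_0>0$.

Let $\Theta'=\rho$ and $\Theta(0)=0$. With $\chi$ from (6), define
$$\zeta=z/\varepsilon+\omega\chi(x/\varepsilon),\qquad\psi=\varepsilon\Theta(\zeta).$$
Since $\langle\rho\rangle=1$, we have $|\psi-z|\le C\varepsilon$. Put $N=n+\omega D\chi$, and evaluate $\rho$ and $\rho'$ at $\zeta$. Since $\varepsilon/\ell=\sqrt\omega$,
$$D\Phi=\rho N-\sqrt\omega\,\tilde P\quad\text{with }|\tilde P-P|\le\kappa,$$
$$\delta_jD^2\Phi=\rho D^2\chi+\omega^{-1}\rho'\,N\otimes N+O(\kappa).$$
Hence $D\Phi=\rho n+o(1)$, and the normal $\nu$ tends to $n$ uniformly. Because $A(\nu)D\Phi=0$ and $|P|^2\le Cq_j$,
$$\omega^{-1}\rho^2\,N\cdot A(\nu)N=\tilde P\cdot A(\nu)\tilde P=q_j+(O(\kappa)+o(1))(1+q_j).$$
Using (6) and $\gamma(z/\varepsilon)=\gamma(\zeta)+o(1)$, we obtain
$$\mathcal L_j\Phi=-s+\big(\rho\gamma-q_j\rho'/\rho^2\big)(\zeta)+O(\eta+\kappa)+o(1).$$
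The constant in $O(\cdot)$ does not depend on $\chi$. Choose $\eta$ and $\kappa$ small, and then $j$ large. ∎

**Proposition 8.** *If $E_j$ is a subflow for $\mathcal L_j$, then $E=\limsup E_j$ is a subflow for $(\delta,\,b\max\{\bar g,c\})$.*

*Proof.* The forcing terms are uniformly bounded, so (S) gives (8) at maxima with $D\phi=0$.

Consider a contact with data $(n,V,H)$. We may assume that the maximum is strict and that $|D\phi|=1$ there. Take $\chi$ from (6), translated like $g^j$, and use Evans's perturbed test function $\phi+\varepsilon\omega\chi(x/\varepsilon)$ [E]. Letting $j\to\infty$ and then $\eta\to0$ gives
$$V+\delta H\le b(n)\max g_n .$$
This holds at every contact. In case (a) of Lemma 6, (5) therefore gives $V+\delta H\le b(n)\bar g$.

In case (b), it suffices to show that a flat contact has $V\le b(n)\max\{\bar g,c(n)\}$. Suppose instead that $V>s>b(n)\max\{\bar g,c(n)\}$.

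Put the contact at $(0,t_0)$ and add $(t-t_0)^2$ to $\Lambda$. Then $z-\Lambda(t)-|x'|^4$ has a strict maximum there on $E\cap Q$, where $Q=\{|x'|,|z|,|t-t_0|\le r\}$ for some $r>0$. Along a subsequence, it has maximizers $(x_j,t_j)\to(0,t_0)$ on $E_j\cap Q$.

Apply Lemma 7(i) with $a_j=x_j'$ and $p_j=4|x_j'|^2x_j'$. For fixed $R$, set
$$Q_j=\{|x'-x_j'|\le R\ell_j,\ \ |z|\le r,\ \ 0\le t_j-t\le R\varepsilon_j\}.$$
The Hessian of $|x'|^4$ is $o(1)$ on $Q_j$, and $\ell_j^2=O(\varepsilon_j)$. So on $E_j\cap Q_j$, Taylor's formula gives
$$z-z_j-p_j\cdot(x'-x_j')\le V(t-t_j)+o(\varepsilon_j).$$
In particular, $E_j\cap Q_j$ does not meet $\{z=r\}$. It also follows that on $E_j\cap Q_j$,
$$\Phi_j-\Phi_j(x_j,t_j)\le(2C+\kappa+o(1))\varepsilon_j-(V-s)(t_j-t)-\kappa\varepsilon_j|x'-x_j'|/\ell_j .$$
For large $R$, this is negative where $|x'-x'_j|=R\ell_j$ or $t=t_j-R\varepsilon_j$. Clearly $\Phi_j<\Phi_j(x_j,t_j)$ also where $z=-r$.

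Thus the maximum of $\Phi_j$ on $E_j\cap Q_j$ is a backward maximum on $E_j$. This contradicts $\mathcal L_j\Phi_j<0$. ∎

## 5. The selection principle

**Proposition 9.** *Let $\bar g\ge0$. Let $E_j$ be subflows for $\mathcal L_j$, and let $G=\{v\le\lambda\}$, where $v$ is a supersolution of (3) on $\mathbb R^d\times[0,T)$. Suppose that the time-zero slices of $E_j$ and $G$ are at distance at least $r_0>0$ for all $j$. Then $G\cap\limsup E_j=\emptyset$.*

*Proof.* Here $c$ is lower semicontinuous, and $G$ is a subflow for the reflected equation. Explicitly, at a backward maximum of $\phi|_G$ with $D\phi\ne0$,
$$\phi_t-\delta\operatorname{tr}(A(\nu)D^2\phi)-b(\nu)c(\nu)|D\phi|\ge0,\qquad\nu=-D\phi/|D\phi|. \tag{9}$$

Let $S\subset\mathbb R^d\times[0,T)$ be the set of all $(h,t)$ for which, along a subsequence, there are points
$$(x_j,t_j)\in E_j,\quad(y_j,\tilde t_j)\in G\qquad\text{with}\quad y_j-x_j\to h,\quad t_j,\tilde t_j\to t. \tag{10}$$
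This set is relatively closed. Suppose for a contradiction that $(0,t^\sharp)\in S$ for some $t^\sharp$.

**Step 1: $S$ has a contact of positive speed.** Lemma 5(a) has two consequences. First, $(h,0)\in S$ implies $|h|\ge r_0$. Second, if $(0,t_0)\in S$ and $t<t_0$ is close to $t_0$, then some $(h,t)\in S$ has $|h|^2\le4C_0(t_0-t)$.

Fix $T'\in(t^\sharp,T)$, and maximize $-|h|^4-\mu/(T'-t)$ on $S\cap\{t<T'\}$. For small $\mu>0$, the first consequence shows that a maximizer $(h_0,t_0)$ has $t_0>0$. The second excludes $h_0=0$, since going back in time would gain at first order and lose only at second order. So $(h_0,t_0)$ is a contact of positive speed.

**Step 2: every contact of $S$ with normal $-n$ has speed**
$$V\le b(n)(\bar g-c(n)). \tag{11}$$
Let $\phi$ give a contact at $(\hat h,\hat t)$, and take points as in (10). Along a subsequence, the spatial translates $E_j-x_j$ and $G-x_j$ converge in the Kuratowski sense to sets $\hat E$ and $\hat G$. By Proposition 8, $\hat E$ is a subflow for $(\delta,b\bar g)$. By (S), $\hat G$ satisfies (9).

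We have $(0,\hat t)\in\hat E$ and $(\hat h,\hat t)\in\hat G$. Also, $(y-x,t)\in S$ whenever $(x,t)\in\hat E$ and $(y,t)\in\hat G$. Hence, as $k\to\infty$, the function
$$\Psi=\phi(y-x,t)-|x|^4-|y-\hat h|^4-(t-\hat t)^2-k(t-\tilde t)^2$$
has local maximizers $((x,t),(y,\tilde t))$ on $\hat E\times\hat G$ that converge to $((0,\hat t),(\hat h,\hat t))$.

Apply the theorem on sums [CIL, Theorem 3.2] to the zero functions on the locally compact sets $\hat E$ and $\hat G$. It gives limiting superjets whose spatial Hessians satisfy $\operatorname{diag}(X,Y)\le-D^2_{(x,y)}\Psi+k^{-1}I$. For these jets, (8) and (9) read
$$\Psi_t+\delta\operatorname{tr}(A(\nu_1)X)+b(\nu_1)\bar g\,|D_x\Psi|\ge0,$$
$$\Psi_{\tilde t}+\delta\operatorname{tr}(A(\nu_2)Y)-b(\nu_2)c(\nu_2)|D_y\Psi|\ge0 .$$
Here $\nu_1=D_x\Psi/|D_x\Psi|$ and $\nu_2=-D_y\Psi/|D_y\Psi|$ both tend to $n$.

The matrix $D^2_{(x,y)}\Psi$ converges to a matrix that annihilates all vectors $(e,e)$. Testing the matrix inequality on $(A(\nu_1)^{1/2}e_i,A(\nu_2)^{1/2}e_i)$ and summing over $i$ shows that the two traces add up to at most $o(1)$. Add the two inequalities and use the lower semicontinuity of $c$. This proves (11).

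**Step 3: a flat gap.** Let $-n$ and $V>0$ be the normal and the speed of the contact from Step 1. By (11) and (5), case (a) of Lemma 6 is impossible. So $S$ has a flat contact at $(h_0,t_0)$ with this normal and speed. Put
$$\eta=V/10,\qquad s_-=b(n)c(n),\qquad s_+=b(n)\bar g .$$
Then $0\le s_-\le s_+$, and $10\eta\le s_+$ by (11).

Take points as in (10) for $(h_0,t_0)$. Replace $E_j$ by $E_j-x_j$, put $G_j=G-x_j-h_0$, and shift time so that $t_0=0$. We may assume that $E_j\to\hat E\ni(0,0)$. The sets $G_j$ contain points $(y_j,\tilde t_j)\to(0,0)$.

By the flat contact and the definition of $S$, there is $r>0$ such that $[-r,r]$ lies inside the time interval and, uniformly as $j\to\infty$,
$$\begin{gathered}(x,t)\in E_j,\quad (y,t)\in G_j,\quad |y-x|\le5r,\quad -r\le t\le0\\ \Longrightarrow\quad (y-x)\cdot n\ge-5\eta t-o(1).\end{gathered} \tag{12}$$

We now fix three constants, in this order.

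* By (5), there is $\beta>0$ such that, for each $\xi\in n^\perp$, the function
$$\phi_\xi(y,t)=-y\cdot n+(s_+-\eta)t-\beta|y'-\xi|^2$$
violates (9) wherever $0<|y'-\xi|\le r$.
* Choose $\tau\in(0,r]$ with $5s_+\tau\le r$, so small that Lemma 5(b) applies over times up to $2\tau$ in two situations. The first is $\hat E$, with direction $n$, speed $s_++\eta$ and radius $r/2$. The second is $G_j$, with direction $-n$, speed $-s_-+\eta$ and radius $r$.
* Choose $\theta\in(0,\tau)$ with $2s_+\theta\le\min\{\beta r^2,\,3\eta(\tau-\theta)\}$.

Define a slow level and a fast level by
$$z_\pm(t)=(2\eta-s_+)\theta+(s_\pm-\eta)(t+\theta),\qquad|t|\le\theta .$$
They satisfy
$$|z_\pm|\le3s_+\theta<r,\qquad 0\le z_+-z_-\le s_+(t+\theta),\qquad z_+(0)=\eta\theta .$$

For $\xi\in n^\perp$, let
$$Q(\xi)=\{(y,t):\ |y'-\xi|\le r,\ |y\cdot n|\le r,\ |t|\le\theta\}.$$
For given $j$, call $\xi$ *good* if $y\cdot n>z_-(t)$ on $G_j\cap Q(\xi)$. Call it *high* if $y\cdot n\ge z_+(t)$ on $G_j\cap Q(\xi)$. By compactness, the good points form an open set.

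**Step 4: for large $j$, one component of the good set contains both $y_j'$ and a high point.** Let $P_j$ be the set of $(x,t)\in E_j$ with
$$-\tau\le t\le-\theta,\qquad|x\cdot n|\le r,\qquad x\cdot n-(s_-+\eta)(t+\theta)\ge-(s_++2\eta)\theta .$$
Points of $P_j$ have $x\cdot n>-r$.

Let $(x,t)\in P_j$, $|\xi-x'|\le r$ and $(y,\tilde t)\in G_j\cap Q(\xi)$. Follow $(y,\tilde t)$ back to time $t$ by Lemma 5(b). The resulting point is within $5r$ of $x$, so (12) gives
$$\begin{aligned}y\cdot n&\ge x\cdot n-5\eta t+(s_--\eta)(\tilde t-t)-o(1)\\&\ge z_-(\tilde t)+\eta\theta+3\eta(-\theta-t)-o(1).\end{aligned} \tag{13}$$
For large $j$, therefore, $\xi$ is good. If $t=-\tau$, the second line shows that $\xi$ is high. If $x\cdot n=r$, the first line gives $y\cdot n\ge r-2\eta\tau-o(1)>z_+(\tilde t)$, so $\xi$ is again high.

Lemma 5(b) provides $(x^*,-\theta)\in\hat E$ with $|x^*|\le r/2$ and $x^*\cdot n\ge-(s_++\eta)\theta$. Approximate it by points $(x_j^*,t_j^*)\in E_j$. By Lemma 5(a), we may assume $t_j^*\le-\theta$. These points lie in $P_j$, and they satisfy its last defining inequality with margin at least $\eta\theta-o(1)$.

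Let $a_j=(x_j^*)'$, and let $O$ be the component of the good set that contains $a_j$. It contains the disc of radius $r$ about $a_j$, and hence it contains $y_j'$.

Take $\Phi_j$ from Lemma 7(ii), with $s=s_-+\eta$ and these $a_j$. Maximize it over
$$\{(x,t)\in E_j:\ x'\in\bar O,\ |x\cdot n|\le r,\ -\tau\le t\le-\theta\}.$$
The maximum is attained even if $O$ is unbounded, because $\Phi_j\to-\infty$ as $|x'|\to\infty$.

Let $(x,t)$ be a maximizer. Comparing with $(x_j^*,t_j^*)$ gives $x\cdot n-st\ge x_j^*\cdot n-st_j^*-o(1)$, so $(x,t)\in P_j$. Hence $x'$ is good, and therefore $x'\in O$. If both $t>-\tau$ and $x\cdot n<r$ held, then $(x,t)$ would be a backward maximum on $E_j$, contrary to $\mathcal L_j\Phi_j<0$. So $t=-\tau$ or $x\cdot n=r$, and $x'$ is high.

**Step 5: the fast level propagates through $O$.** Define
$$m(\xi)=\min\Big\{0,\ \min_{G_j\cap Q(\xi)}\big[y\cdot n-z_+(t)+\beta|y'-\xi|^2\big]\Big\},$$
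where the minimum over the empty set is $+\infty$.

Suppose that $\xi\in O$ and $m(\xi)<0$, and let $(y,t)$ be a minimizer. Since $\xi$ is good,
$$z_-(t)<y\cdot n<z_+(t),\qquad\beta|y'-\xi|^2<s_+(t+\theta)\le\beta r^2 .$$
Thus $t>-\theta$, $|y'-\xi|<r$ and $|y\cdot n|<r$. So $(y,t)$ is a backward maximum of $\phi_\xi$ on $G_j$. By the choice of $\beta$, this forces $y'=\xi$. Using this minimizer as a competitor for nearby points gives
$$m(\tilde\xi)\le m(\xi)+\beta|\tilde\xi-\xi|^2\qquad\text{for }|\tilde\xi-\xi|\le r .$$
The same inequality is trivial if $m(\xi)=0$.

Hence $m$ has zero derivative on the connected open set $O$, and it is constant there. It vanishes at a high point, so $m(y_j')=0$. This gives
$$y_j\cdot n\ge z_+(\tilde t_j)\to\eta\theta>0,$$
which contradicts $y_j\to0$. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** By reflection, we may assume $\bar g\ge0$. Apply Lemma 5(a) repeatedly to the level sets of $\pm u^\varepsilon$. This shows that $u^\varepsilon(x,t)$ lies between the minimum and the maximum of $u_0$ on the closed ball of radius $C_0t+\sqrt{C_0t}$ about $x$. So along any sequence $\varepsilon_j\to0$, the upper and lower relaxed limits $\overline u\ge\underline u$ are finite and equal $u_0$ at $t=0$.

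The set $\{\overline u\ge\lambda\}$ is the decreasing intersection over $k$ of the sets $\limsup_j\{u^{\varepsilon_j}\ge\lambda-1/k\}$. By (L), Proposition 8 and (S), $\overline u$ is a subsolution of (3). The same argument for $-u^\varepsilon$ shows that $\underline u$ is a supersolution.

Let $v$ be any supersolution with $v(\cdot,0)\ge u_0$. Suppose that $\overline u>\lambda_1>\lambda_2>v$ at some point. Put $E_j=\{u^{\varepsilon_j}\ge\lambda_1\}$ and $G=\{v\le\lambda_2\}$. Their time-zero slices are a fixed positive distance apart, because $u_0$ is uniformly continuous. But $G$ meets $\limsup E_j$, contrary to Proposition 9.

Hence $\overline u\le v$. Taking $v=\underline u$ gives $\overline u=\underline u$, which is locally uniform convergence. The limit is the smallest supersolution, so it does not depend on the sequence. ∎

**Proof of Theorem 2.**

*Gradient bound.* Let $L=\operatorname{Lip}w_0$ and $B(t)=\|Dw^\varepsilon(\cdot,t)\|_\infty$. Duhamel's formula gives $B(t)\le L+C\sqrt{t/\delta_\varepsilon}$. Periodicity and comparison give
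$$|w^\varepsilon(x+\varepsilon k,t)-w^\varepsilon(x,t)|\le L\varepsilon|k|+\varepsilon\qquad(k\in\mathbb Z^{d-1}).$$
Therefore $|w^\varepsilon(x,t)-w^\varepsilon(y,t)|\le L|x-y|+C\varepsilon(1+B(t))$.

Over a time $\delta_\varepsilon$, the heat kernel has width $\delta_\varepsilon$. So Duhamel's formula, started at time $t$, yields
$$B(t+\delta_\varepsilon)\le C+C\omega(1+B(t)).$$
Since $\omega\to0$, $B$ is bounded uniformly in $t$ and in small $\varepsilon$.

*Reduction to Theorem 1.* On a cap $\{\nu_d\ge\mu\}$, with $\mu>0$ small, put
$$b(\nu)=\nu_d,\qquad A(\nu)=\sum_{i<d}\tau_i\otimes\tau_i,\qquad\tau_i=e_i-(\nu_i/\nu_d)e_d .$$
Outside the cap, interpolate to the isotropic coefficients with a cutoff. By the gradient bound, $w^\varepsilon(x,t)-x_d$ solves (2). Theorem 1 gives convergence to $w-x_d$, and test functions $\phi(x,t)-x_d$ give the equation for $w$.

Let $v$ be a supersolution that is uniformly Lipschitz in $x$. Choose $\mu$ so small that the interior of the cap also contains all $\nu_p$ with $|p|\le\operatorname{Lip}v$. Suppose that $\phi$ touches $v-x_d$ from below at $(x_0,z_0,t_0)$. Then $D\phi=(p,-1)$ with $|p|\le\operatorname{Lip}v$. The function
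$$\phi\big(x,z_0+p\cdot(x-x_0),t\big)+z_0+p\cdot(x-x_0)$$
touches $v$ from below, with gradient $p$ and Laplacian $\operatorname{tr}(A(\nu_p)D^2\phi)$. So $v-x_d$ is a supersolution of (3), and $w\le v$ if $\bar g\ge0$.

*Upper bound in (4).* Write $K=K(g)$, and let $W$ be the right-hand side of (4). The effective speed is now $\bar g$ for $Dw\ne0$ and $K$ for $Dw=0$. Fix $(x_0,t_0)$ with $t_0>0$. For given $\lambda$, let $U$ be the component of $\{w_0+\bar gt_0>\lambda\}$ that contains $x_0$, if there is one.

Let $\lambda>W(x_0,t_0)$. If $w_0(x_0)+\bar gt_0\le\lambda$, then $w(x_0,t_0)\le\lambda$, since $w_0+\bar gt$ is a supersolution. Otherwise $U$ is defined, and $w_0+Kt_0<\lambda$ on $U$. In particular $K<\bar g$. For $t<t_0$ define
$$v=\begin{cases}\min\{w_0+\bar gt,\ \lambda-K(t_0-t)\}&\text{on }U,\\ w_0+\bar gt&\text{elsewhere.}\end{cases}$$
Near $\partial U$ the first entry of the minimum is the smaller one. So $v$ is locally a minimum of supersolutions. It is $L$-Lipschitz in $x$ and starts from $w_0$. Hence $w\le v$, and by continuity $w(x_0,t_0)\le\lambda$.

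*Lower bound in (4).* Let $\lambda<W(x_0,t_0)$. Then $U$ is defined and contains a point $y$ with $w_0(y)+Kt_0>\lambda$. For $\eta>0$ put
$$m(x)=\min\Big\{0,\ \min_{0\le t\le t_0}\big[w(x,t)-\lambda+\bar g(t_0-t)+\eta t\big]\Big\}.$$
Since $w_t\ge K$ in the viscosity sense, $w\ge w_0+Kt$. Thus $m(y)=0$.

Let a smooth $\psi$ touch $m$ from below at $x\in U$. If $m(x)=0$, then $\psi$ has a local maximum at $x$, so $D\psi(x)=0$. If $m(x)<0$, the inner minimum is attained at some $t>0$. The supersolution inequality then gives $\bar g-\eta\ge c(\nu_{D\psi(x)})$, and again $D\psi(x)=0$.

A continuous function whose subdifferentials all vanish is locally constant. So $m=0$ on $U$, and $w(x_0,t_0)\ge\lambda-\eta t_0$. This proves (4). ∎

**Proof of Corollary 3.** (a) If $\bar g=0$ or $g$ is constant, then $c\equiv\bar g$.

Otherwise, assume by reflection that $\bar g>0$. Some nonconstant Fourier mode of $g$ is present, so some $g_n$ is nonconstant and $c(n)<\bar g$. Take $u_0=R-|x|$. By Theorem 1,
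$$u\le R-x\cdot n+c(n)t .$$
Under the averaged law, however, the sphere expands with initial speed $\bar g-\delta(d-1)/R$, which exceeds $c(n)$ for large $R$. So the two evolutions differ. Both solve (3), because $\bar g$ lies between the envelopes of $c$.

(b) We claim that
$$u(x,t)=\min\Big\{0,\ \min_\nu\big[h(\nu)+c(\nu)t-x\cdot\nu\big]\Big\}.$$
Each affine function on the right is a supersolution that lies above $u_0$ initially. This gives "$\le$".

For "$\ge$", take Lipschitz functions $c_k\uparrow c$. Then $u$ is a supersolution of the first-order equation with speed $c_k$. By comparison and Hopf's formula [BE], $u$ dominates the same expression with $c_k$ in place of $c$. These expressions increase to the claimed one, by compactness of the sphere. ∎
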